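\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tP}{\widetilde P}
\newcommand{\tY}{\widetilde Y}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem0}{Theorem}

\begin{document}

\title[Linear spaces on intersections of quadrics]{The general Hodge conjecture for linear spaces on intersections of quadrics}
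\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cohomology of an intersection of quadrics comes from the rulings of the quadrics which contain it, and this proves the general Hodge conjecture for a very general intersection. We prove the conjecture, in every degree and every coniveau, for the varieties of linear spaces of any dimension on a very general intersection of any number of quadrics. We also show that the Chow groups of these varieties are trivial in a range which is optimal when the ambient dimension is large.
\end{abstract}
\maketitle

\begin{center}
{\sc Introduction}
\end{center}
\medskip

The linear spaces on an intersection of quadrics are classical objects. Much of their geometry can be read from the linear system which the quadrics span.

Let $X\subset\bP^{N-1}$ be a smooth complete intersection of $r$ quadrics, and suppose first that $X$ has odd dimension. For $r=2$, the intermediate jacobian of $X$ is the jacobian of the hyperelliptic curve which parametrizes the rulings of the quadrics of the pencil (Reid \cite{R}). For $r=3$, it is the Prym variety of a double cover of the discriminant curve of the net (Beauville \cite{B}). For arbitrary $r$ and any dimension, the primitive cohomology of $X$ is still accounted for by rulings, now over subvarieties of $\bP^{r-1}$ (see Terasoma \cite{T}). Otwinowska \cite{O} proved the corresponding statement for Chow groups.

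These results are instances of the general Hodge conjecture in Grothendieck's form \cite{Gro}. For a smooth projective variety $Y$ it reads as follows.
\begin{description}
\item[$GHC(Y,m,c)$] Every rational Hodge substructure of $H^m(Y,\bQ)$ of level at most $m-2c$ vanishes on the complement of a closed algebraic subset of codimension at least $c$.
\end{description}
Few families are known to satisfy it for large $c$. Even for very general hypersurfaces it is open when $c=2$ (see \cite{V2}).

In this paper we consider the variety $F_k$ of $k$-dimensional vector subspaces of $\bC^N$ on which the $r$ quadrics vanish. Thus $F_1=X$, and $F_k$ is the Fano variety of $(k-1)$-planes in $X$. Put
\[
e_k=r\binom{k+1}{2},\qquad \delta_k=k(N-k)-e_k,\qquad w_k=N-r(k+1).
\]
For $X$ general, $F_k$ is smooth of dimension $\delta_k$ or empty, and its canonical sheaf is $\cO(-w_k)$. Our main result is

\begin{theorem0}\label{thmGHC}
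Let $X$ be a very general intersection of $r$ quadrics in $\bP^{N-1}$. Then $GHC(F_k,m,c)$ holds for all $k$, $m$ and $c$.
\end{theorem0}

For $r=1$ the components of $F_k$ are homogeneous and there is nothing to prove, so from now on $r\geq2$. For $r=2$, the cohomology of $F_k$ has been studied in detail by Chen, Vilonen and Xue \cite{CVX}. For $r\geq3$ and $k\geq2$, the closest earlier work that we know is that of Debarre and Manivel \cite{DM}. They prove a Lefschetz theorem for $F_k$ and, for $N$ large, the triviality of its rational Chow groups in dimensions $0$ and $1$. When $w_k\geq1$, the case $c=1$ of Theorem \ref{thmGHC} follows from rational connectedness and \cite{BS}.

Theorem \ref{thmGHC} is deduced from an exact computation of the coniveau. If $r=2$ and $N$ is odd, put $c_j=\delta_j/2$. In all other cases put
\[
c_j=\begin{cases}
0&\text{if } w_j\leq0,\\
j&\text{if } w_j=1,\\
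\lceil jw_j/2\rceil&\text{if } w_j\geq2,
\end{cases}
\qquad\text{and}\qquad c_0=0 .
\]

\begin{theorem0}\label{thmlevel}
Let $X$ be very general and suppose that $\delta_k\geq0$. There are Hodge substructures $H_j\subset H^{\delta_j}(F_j,\bQ)$ for $0\leq j\leq k$, with $H_0=\bQ$, which have the following properties.
\begin{enumerate}
\item Algebraic correspondences identify $H^*(F_k,\bQ)$ with a direct sum of Tate twists of the $H_j$.
\item The space $H_j$ is supported in codimension $c_j$ on $F_j$.
\item Every nonzero Hodge substructure of $H_j$ has level exactly $\delta_j-2c_j$.
\end{enumerate}
\end{theorem0}

The space $H_1$ is the primitive cohomology of $X$. We do not determine the dimensions of the other $H_j$, and the proofs allow some of them to be zero.

The usual way to produce coniveau is to sweep out a variety by linear spaces. This is not enough here. A general $X$ contains linear spaces only up to dimension about $2N/(r+2)$, whereas $c_j/j$ is about $N/2$.

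Our proof of part (2) works with rational equivalence, and it also gives

\begin{theorem0}\label{thmChow}
Let $X$ be any intersection of $r$ quadrics for which $F_k$ is smooth of dimension $\delta_k$. Then push-forward to the Grassmannian
\[
CH_i(F_k)_\bQ\lra CH_i(G(k,N))_\bQ
\]
is injective whenever
\[
2i<\min\{\,N-2r-2k+2,\ kw_k\,\}.
\]
If $r\geq3$ and $N\geq r(k+2)-2$, the minimum is $N-2r-2k+2$, and injectivity fails for the first value of $i$ outside this range.
\end{theorem0}

For $k=1$ this is Otwinowska's bound.

The paper is arranged as follows. In Section \ref{secmotive} we decompose the Chow motive of $F_k$ into twists of motives $M_0,\dots,M_k$. We use the Fourier transform, as Chen, Vilonen and Xue do for pencils, together with Ginzburg's description of convolution. The use of the fiber square of the universal family to pass from cohomology to Chow groups goes back to Voisin \cite{V2}.

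In Section \ref{secquadric} we show that $M_j$ is divisible by the $c_j$-th power of the Lefschetz motive. The role of the linear system $\bP^{r-1}$ is taken by a slice $B$ to the action of $PGL_j$ on $r$-tuples of symmetric $j\times j$ matrices. The quadric bundle over $B$ is related to $F_j$ only by a rational map. However, the locus where this map misbehaves does not depend on $X$, and we show that such a locus cannot contribute to $M_j$.

In Section \ref{secforms} we prove the opposite bound on the level of $H_j$, by taking residues of forms built from covariants of symmetric matrices. In Section \ref{secmain} we prove the three theorems.

\bigskip
\begin{center}
{\sc Notation and Conventions}
\end{center}
\medskip

Chow groups and cohomology have rational coefficients unless stated otherwise. The level of a nonzero Hodge structure is the maximum of $|p-q|$ over its nonzero components. The symbol $\bP(\,\cdot\,)$ denotes the space of lines. ``Very general'' means outside a countable union of proper closed algebraic subsets.

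We put $V=\bC^N$, $W=\bC^r$ and
\[
A=W^*\otimes\Sym^2V^*,\qquad A^*=W\otimes\Sym^2V .
\]
A point $q\in A$ is an $r$-tuple of quadratic forms, and also a linear form on $A^*$. We write $K=\bC(A)$. A subscript $q$ or $K$ denotes the fiber of a family over $q$ or over the generic point of $A$. We denote by $A^\circ$ a dense open subset of $A$ over which the families under consideration are smooth. It will be shrunk finitely many times.

The Grassmannian of $k$-dimensional subspaces of $V$ is $G_k$, and $U$ is its tautological subbundle.

Chow motives are covariant, with $h(\bP^1)=\mathbf 1\oplus\bL$. So a morphism $h(Y)\otimes\bL^b\to h(Y')$ is an element of $CH_{\dim Y+b}(Y\times Y')$. A motive over $K$ is {\em divisible by $\bL^c$} if it is a direct summand of $h(T)\otimes\bL^c$ for some smooth projective $K$-scheme $T$. Divisibility by $\bL^c$ implies divisibility by $\bL^{c-1}$, as one sees by replacing $T$ with $T\times\bP^1$.

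\section{The motive of $F_k$}\label{secmotive}

For a smooth variety $\cX$ with a projective morphism $\pi:\cX\to A$, put $\cK(\cX)=R\pi_*\bQ[\dim\cX]$. We use the same notation over $A^*$. Besides the decomposition theorem \cite{BBD}, we need two standard tools.

\smallskip
{\em The Fourier transform} (\cite{Br}; \cite{KS}, Sections 3.7 and 10.3). There is an equivalence $\mathfrak F$ from the monodromic constructible derived category of $A^*$ to that of $A$ which preserves perverse sheaves. If $Z$ is smooth and projective and $\bE\subset Z\times A^*$ is a vector subbundle with annihilator $\bE^\perp\subset Z\times A$, then
\begin{equation}\label{fourier}
\mathfrak F\,\cK(\bE)\cong\cK(\bE^\perp).
\end{equation}

\smallskip
{\em Convolution} (\cite{CG}, Section 8.6; \cite{CH}, Section 2). For $\cX$ and $\cX'$ as above there is an isomorphism
\begin{equation}\label{conv}
H^{BM}_{\dim\cX+\dim\cX'-t}(\cX\times_A\cX')\cong\Hom(\cK(\cX),\cK(\cX')[t]).
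\end{equation}
Together with the cycle class map, it takes composition of relative correspondences to composition of morphisms. Over $A^\circ$, the map induced on stalks is the usual action of the restricted correspondence.

\smallskip
Let $\bE_k=W\otimes\Sym^2U\subset G_k\times A^*$. Its annihilator
\[
\cF_k=\{(U,q):q|_U=0\}
\]
is the universal family of the $F_k$, and has dimension $\dim A+\delta_k$.

Every $\tau\in A^*$ lies in $W\otimes\Sym^2U$ for a unique smallest subspace $U$, whose dimension we call the rank of $\tau$. Let $S_j^\circ$ be the locus of rank $j$ and let $S_j$ be its closure. The map $\bE_j\to S_j$ is an isomorphism over $S_j^\circ$, so $\dim S_j=j(N-j)+e_j$. Define
\[
\cL_j=\mathfrak F\,IC(S_j).
\]
These perverse sheaves are simple and pairwise non-isomorphic, and their endomorphisms are rational scalars. We have $\cL_0=\bQ_A[\dim A]$. Over $A^\circ$ we can write $\cL_j=H_j[\dim A]$, where the local system $H_j$ is irreducible or zero.

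For $j\leq k$ put
\[
t(k,j)=(k-j)\Bigl(N-k+j-\frac{r(k+j+1)}2\Bigr).
\]
A direct computation gives
\begin{equation}\label{tidentity}
\delta_k-t(k,j)=\delta_j-2j(k-j).
\end{equation}

\begin{lemma}\label{lemdec}
We have
\[
\cK(\cF_k)\cong\bigoplus_{j=0}^k\bigoplus_t\cL_j[-t]^{\oplus m(k,j,t)},
\]
where the multiplicities satisfy the following.
\begin{enumerate}
\item $m(k,j,t)=0$ unless $|t|\leq t(k,j)$ and $t\equiv\delta_k-\delta_j\pmod2$.
\item If $t(k,j)\geq t(k,i)$ for all $i$ with $j\leq i\leq k$, then $m(k,j,t(k,j))=1$. In particular, $\cL_k$ occurs exactly once, with $t=0$.
\end{enumerate}
\end{lemma}

\noindent{\em Proof :} By (\ref{fourier}) it is enough to decompose $\cK(\bE_k)$. Over $S_j^\circ$, the map $\bE_k\to S_k$ is a Grassmann bundle with fiber $G(k-j,N-j)$. So the cohomology sheaves of $\cK(\bE_k)$ are constant on each $S_j^\circ$. By the decomposition theorem, $\cK(\bE_k)$ is a sum of shifts of the $IC(S_j)$. The multiplicities are symmetric in $t$, by Verdier duality.

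The stalk of $\cK(\bE_k)$ at a point of $S_j^\circ$ lives in degrees congruent to $\dim\bE_k$ modulo $2$. Its top degree is
\[
2(k-j)(N-k)-\dim\bE_k=t(k,j)-\dim S_j,
\]
and in this degree it has dimension one. The stalk of $IC(S_j)[-t]$ at the same point is in degree $t-\dim S_j$. This proves (1).

For $i>j$, the stalk of $IC(S_i)[-t]$ at this point is in degrees less than $t-\dim S_j$. If this summand occurs, then $t\leq t(k,i)$ by (1). So, under the hypothesis of (2), the top degree can only be accounted for by $IC(S_j)[-t(k,j)]$. \hfill\qed

\begin{lemma}\label{lemsteinberg}
For all $k$ and $l$, the cycle class map
\[
CH_*(\cF_k\times_A\cF_l)\lra H^{BM}_*(\cF_k\times_A\cF_l)
\]
is an isomorphism.
\end{lemma}

\noindent{\em Proof :} Stratify $G_k\times G_l$ by the dimension of $U\cap U'$. Each stratum is an affine bundle over the variety of flags $U\cap U'\subset U\subset U+U'$. Over each stratum, $\cF_k\times_A\cF_l$ is a vector bundle, since the conditions $q|_U=q|_{U'}=0$ have constant rank there. So the fiber product is a successive union of affine bundles over flag varieties. The lemma follows as in \cite{F}, Example 19.1.11. \hfill\qed

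\medskip
By (\ref{conv}) and Lemma \ref{lemsteinberg}, every morphism between shifts of the complexes $\cK(\cF_k)$ is given by a unique relative Chow correspondence. In particular, the projector onto the summand $\cL_j$ of $\cK(\cF_j)$ is an idempotent correspondence $p_j$.

\begin{definition}
The $j$-th primitive motive is the Chow motive $M_j=(F_{j,K},p_j)$ over $K$.
\end{definition}

For $q\in A^\circ$, the cohomology of $(F_{j,q},p_j)$ is $H_{j,q}\subset H^{\delta_j}(F_{j,q})$. Thus $H_j$ is a polarizable variation of Hodge structure. Note that $M_0=\mathbf 1$.

\begin{proposition}\label{propmotive}
We have
\[
h(F_{k,K})\cong\bigoplus_{j=0}^k\bigoplus_t\bigl(M_j\otimes\bL^{(\delta_k-\delta_j-t)/2}\bigr)^{\oplus m(k,j,t)} .
\]
Every exponent of $\bL$ which occurs with $M_j$ is at least $-j(k-j)$. Under the hypothesis of Lemma \ref{lemdec}(2), the exponent $-j(k-j)$ does occur.
\end{proposition}

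\noindent{\em Proof :} Lift the inclusions and projections in Lemma \ref{lemdec} to relative correspondences. By uniqueness, the identities between them hold in Chow groups. Now restrict to the generic point of $A$. The statements on exponents follow from Lemma \ref{lemdec} and (\ref{tidentity}). \hfill\qed

\medskip
Comparing $F_j$ with a variety of larger linear spaces settles two boundary cases.

\begin{corollary}\label{corcylinder}
If $w_j\geq1$, then $M_j$ is divisible by $\bL^j$. If $r=2$, $N$ is odd and $\delta_j\geq0$, then $M_j$ is divisible by $\bL^{\delta_j/2}$.
\end{corollary}

\noindent{\em Proof :} In the first case take $k=j+1$, so that $t(k,j)=w_j-1\geq0=t(k,k)$. In the second case take $k=(N-1)/2$. Then $t(k,i)=0$ for all $i$, and $j(k-j)=\delta_j/2$. In both cases $M_j$ is a direct summand of $h(F_{k,K})\otimes\bL^{j(k-j)}$. \hfill\qed

\medskip
For the rest of this section and the next two, fix $j\geq1$ with $\delta_j\geq0$. We write $e$, $\delta$, $w$, $p$, $F$, $\cF$ for $e_j$, $\delta_j$, $w_j$, $p_j$, $F_j$, $\cF_j$.

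Let $\gamma$ be a cycle of dimension $\dim\cF$ on $\cF\times_A\cF$. The endomorphisms of $\cL_j$ are scalars, so there is a rational number $\chi(\gamma)$ such that
\begin{equation}\label{chi}
p\,\gamma\,p=\chi(\gamma)\,p .
\end{equation}
If $\gamma$ factors through a family $\cX$ such that no shift of $\cL_j$ is a direct summand of $\cK(\cX)$, then $\chi(\gamma)=0$. Indeed, otherwise (\ref{chi}) would exhibit such a summand.

\begin{lemma}\label{lemtranspose}
We have $\chi({}^t\gamma)=\chi(\gamma)$.
\end{lemma}

\noindent{\em Proof :} Let $J$ be the span of the correspondences which factor through some $\cF_i$ with $i<j$. This ideal is stable under transposition, and $\chi$ vanishes on it. By Lemmas \ref{lemdec} and \ref{lemsteinberg} it contains $1-p$. Hence $\gamma-\chi(\gamma)\cdot1\in J$. Transpose this relation and apply $\chi$. \hfill\qed

\medskip
We now describe the families which will be error terms. Let $Z$ be a smooth projective complex variety with a morphism $Z\to\bP(S_j)$. Let $\cZ\subset Z\times A$ be the family of the inverse images $Z_q$ of the hyperplanes $q=0$. We call $Z$ {\em negligible} if it does not dominate $\bP(S_j)$.

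\begin{lemma}\label{lemnegligible}
Let $Z$ be negligible. Then no shift of $\cL_j$ is a direct summand of $\cK(\cZ)$. If $H_j\neq0$, then $H_j$ is not constant, and it is not a constituent of the local systems $H^*(Z_q)$ on $A^\circ$.
\end{lemma}

\noindent{\em Proof :} The family $\cZ$ is the annihilator of the pull-back of $\cO(-1)$. By (\ref{fourier}), $\cK(\cZ)$ is the Fourier transform of a complex supported on a proper closed subset of $S_j$. This proves the first assertion. The others follow, because $\cK(\cZ)$ is semisimple, $\cL_j\not\cong\cL_0$, and a simple perverse sheaf with full support is determined by its restriction to $A^\circ$. \hfill\qed

\section{A quadric bundle for the primitive motive}\label{secquadric}

Let $P=\bP(\bE_j)$. This is a $\bP^{e-1}$-bundle over $G_j$, of dimension
\[
n=j(N-j)+e-1,
\]
with a birational morphism $\varphi:P\to\bP(S_j)$. Let $Y_q\subset P$ be the inverse image of the hyperplane $q=0$. It is smooth for $q\in A^\circ$.

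The part of $P$ over $F_q$ is contained in $Y_q$ and has codimension $e-1$ there. Its normal bundle in $Y_q$ restricts to $\Omega^1(1)$ on each fiber $\bP^{e-1}$, and the top Chern class of $\Omega^1(1)$ has degree $(-1)^{e-1}$. So it defines a correspondence
\begin{equation}\label{cayley}
\alpha:h(F_q)\otimes\bL^{e-1}\lra h(Y_q),\qquad{}^t\alpha\circ\alpha=(-1)^{e-1}.
\end{equation}
This is the usual Cayley trick. The same holds over $K$.

A general pair of symmetric $j\times j$ matrices has finite stabilizer in $GL_j$. Since $r\geq2$, the general orbit of $PGL_j$ in $\bP(W\otimes\Sym^2\bC^j)=\bP^{e-1}$ therefore has dimension $j^2-1$. Fix a general linear subspace $B\subset\bP^{e-1}$ of dimension
\[
D=e-j^2 .
\]
It meets the general orbit. Hence the rational map
\[
\Phi:B\times\bP(\Hom(\bC^j,V))\dashrightarrow P,\qquad(\lambda,u)\longmapsto(\operatorname{im}u,\ u_*\lambda)
\]
is dominant. Both sides have dimension $n$, so $\Phi$ is generically finite.

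Choose a dense open subset $P^\circ\subset P$ such that $\Phi$ induces a finite \'etale morphism $\Omega\to P^\circ$ from an open subset $\Omega$ of the source. The choices of $B$, $P^\circ$ and $\Omega$ do not involve $q$.

The equation $q(u_*\lambda)=0$ is linear in $\lambda$ and quadratic in $u$. It defines a hypersurface
\[
\begin{array}{ccc}
Q_q&\subset&B\times\bP^{jN-1}\\
\downarrow&&\\
B&&
\end{array}
\]
whose fibers are quadrics, or all of $\bP^{jN-1}$. We have $Q_q\cap\Omega=\Phi^{-1}(Y_q\cap P^\circ)$. For $j=1$, this is the bundle of all the quadrics of the linear system. The identity which makes the construction optimal is
\begin{equation}\label{key}
\delta-D=jN-2e=jw .
\end{equation}

We now work over $K$ and write $Q$ and $Y$ for the generic fibers. Let $T$ be a smooth projective integral $K$-scheme with a morphism to $B$, and let $z_1,z_2\in CH_*(T\times_BQ)$. We denote by $z_1\boxtimes_Tz_2$ the class obtained by pulling back $z_1\times z_2$ along the diagonal of $T$ and then pushing forward to $Q\times_BQ$.

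\begin{lemma}\label{lemfibered}
The group $CH_*(Q\times_BQ)$ is spanned by the classes $z_1\boxtimes_Tz_2$ with $\dim T\leq D$.
\end{lemma}

\noindent{\em Proof :} We use noetherian induction on a closed subset $B'$ of $B_K$ over which the given class is supported. We may suppose that $B'$ is irreducible. Let $L$ be its function field.

Over a finite extension $L'$ of $L$, the fiber $Q_{L'}$ is a projective space or a cone over a split quadric. So it is paved by affine spaces. The restriction of our class to $Q_{L'}\times Q_{L'}$ is therefore a sum of exterior products.

Let $T\to B'$ be a smooth projective model of $L'$, and take the closures of the factors in $T\times_BQ$. We obtain a sum of classes $z_1\boxtimes_Tz_2$ which agrees with $[L':L]$ times the given class over the generic point of $B'$. By the localization sequence, the difference is supported over a proper closed subset of $B'$. \hfill\qed

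\begin{proposition}\label{propquadric}
The motive $M_j$ is divisible by $\bL^{\lceil jw/2\rceil}$.
\end{proposition}

\noindent{\em Proof :} We may suppose that $M_j\neq0$. Apply Lemma \ref{lemfibered} to the diagonal of $Q$, restrict to $\Omega\times\Omega$, and push forward by $\Phi\times\Phi$. Put $Y^\circ=Y\cap P^\circ$. The diagonal of $Q$ gives $\deg\Phi$ times the diagonal of $Y^\circ$.

A term $z_1\boxtimes_Tz_2$ gives the restriction to $Y^\circ\times Y^\circ$ of $\Gamma_2\circ{}^t\Gamma_1$. Here $\Gamma_i\in CH_*(T\times Y)$ is any extension of the push-forward of $z_i|_{T\times(Q\cap\Omega)}$. This holds because pull-back along the diagonal of $T$ commutes with open restriction and with proper push-forward.

By localization, the diagonal of $Y$ is therefore a linear combination of
\begin{enumerate}
\item correspondences $\Gamma_2\circ{}^t\Gamma_1$ which factor through some $T$ with $\dim T\leq D$, and
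\item cycles supported on $(Y\setminus Y^\circ)\times Y$ or on $Y\times(Y\setminus Y^\circ)$.
\end{enumerate}
Let $Z$ run over desingularizations of the components of $P\setminus P^\circ$. These complex varieties are negligible. The $Z_K$ are smooth and together map onto $Y\setminus Y^\circ$. So each cycle of type (2) is a sum of correspondences which factor through the $Z_K$.

Compose with $\alpha$ on the right and with ${}^t\alpha$ on the left. By (\ref{cayley}) we obtain an identity
\begin{equation}\label{diag}
\Delta_F=\sum_\nu\gamma_\nu+\sum_\mu\gamma'_\mu\qquad\text{in }CH_\delta(F_K\times F_K).
\end{equation}
Each $\gamma'_\mu$ factors through some $Z_K$. Each $\gamma_\nu$ has the form $\beta_2\circ{}^t\beta_1$, where
\[
\beta_i\in CH_{d+b_i}(T\times F_K),\qquad d=\dim T\leq D,\qquad d+b_1+b_2=\delta .
\]

Extend every term of (\ref{diag}) to a cycle on $\cF\times_A\cF$. For $\gamma'_\mu$, do this by extending the two factors to relative correspondences between $\cF$ and $\cZ$ and composing them. Then $\chi(\gamma'_\mu)=0$, by Lemma \ref{lemnegligible}. Multiply (\ref{diag}) by $p$ on both sides. By (\ref{chi}), we get
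\[
p=\sum_\nu\chi(\gamma_\nu)\,p\qquad\text{on }F_K\times F_K .
\]
Since $M_j\neq0$, some $\gamma=\beta_2\circ{}^t\beta_1$ has $\chi(\gamma)\neq0$. By Lemma \ref{lemtranspose} we may replace $\gamma$ by its transpose, and so suppose that $b_2\geq b_1$. Then, by (\ref{key}),
\[
2b_2\geq\delta-d\geq\delta-D=jw .
\]
The composition
\[
M_j\xrightarrow{\ {}^t\beta_1\circ p\ }h(T)\otimes\bL^{b_2}\xrightarrow{\ p\circ\beta_2\ }M_j
\]
is multiplication by $\chi(\gamma)$. Hence $M_j$ is a direct summand of $h(T)\otimes\bL^{b_2}$. \hfill\qed

\medskip
Together with Corollary \ref{corcylinder}, this gives

\begin{corollary}\label{cordivisible}
The motive $M_j$ is divisible by $\bL^{c_j}$.
\end{corollary}

\section{The level of the primitive Hodge structure}\label{secforms}

Let $E=W^*\otimes\Sym^2U^*$ be the dual of $\bE_j$. The canonical sheaf of $P$ is $\cO_P(-e)\otimes\cO_{G_j}(-w)$. So, for $c\geq0$,
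\begin{equation}\label{canonical}
H^0(P,K_P(e+c))=H^0(G_j,\Sym^cE\otimes\cO(-w)).
\end{equation}

\begin{lemma}\label{lemcovariant}
Suppose that $r\geq3$ or that $N$ is even. Then the space (\ref{canonical}) is nonzero for $c=c_j$.
\end{lemma}

\noindent{\em Proof :} By the Borel--Weil theorem, it is enough to find a partition $\mu$ with $\mu_j\geq w$ and a nonzero $GL_j$-equivariant polynomial map of degree $c_j$
\[
W\otimes\Sym^2\bC^j\lra S_\mu\bC^j .
\]
Write a point of the source as $(\lambda_1,\dots,\lambda_r)$. For $w\leq0$ take a constant. For $w=1$ take $\det\lambda_1$, which has degree $j$ and $\mu=(2,\dots,2)$. For $w$ even and positive, take $(\det\lambda_1)^{w/2}$.

It remains to treat odd $w\geq3$, and then $r\geq3$. After multiplying by a power of $\det\lambda_1$, we may suppose that $w=3$. We use the skew matrix which defines Toeplitz's invariant of a net of quadrics:
\[
\Theta=\begin{pmatrix}0&\lambda_3&-\lambda_2\\-\lambda_3&0&\lambda_1\\\lambda_2&-\lambda_1&0\end{pmatrix}\in\Lambda^2(\bC^j\otimes\bC^3).
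\]
When $\lambda_1$ is the identity, the kernel of $\Theta$ consists of the vectors $(x,\lambda_2x,\lambda_3x)$ with $[\lambda_2,\lambda_3]x=0$. Every skew matrix is a commutator of two symmetric matrices, as one sees by taking $\lambda_2$ diagonal with distinct entries. So a general $\Theta$ is invertible for $j$ even. For $j$ odd, its kernel is a line with $x\neq0$.

For $j$ even, the Pfaffian of $\Theta$ is thus a nonzero map of degree $3j/2$, with $\mu=(3,\dots,3)$.

For $j$ odd, the element $\Theta^{(3j-1)/2}$ of $\det^3\otimes(\bC^j\otimes\bC^3)^*$ spans the kernel of a general $\Theta$. Take its first component and contract it with $\lambda_1$. This gives a nonzero map of degree $(3j+1)/2$ with values in $\det^3\otimes\,\bC^j$, so $\mu=(4,3,\dots,3)$. \hfill\qed

\medskip
The divisor $Y_q$ is not ample, so Griffiths' description of the cohomology of its complement does not apply. The next lemma replaces it.

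\begin{lemma}\label{lemaffine}
Let $M$ be a smooth variety of dimension $n$ with a proper morphism to an affine variety $S$. Let $g\in\cO(S)$ be such that $M\to S$ is an isomorphism over the nonempty open set $g\neq0$, and put $\partial=\{g=0\}\subset M$. Let $\eta\in H^0(M,\Omega^n_M)$ have no zeros outside $\partial$. Then every class in the kernel of
\[
H^n(M,\bC)\lra H^n(\partial,\bC)
\]
is represented by a form $f\eta$ with $f\in\cO(S)$.
\end{lemma}

\noindent{\em Proof :} For $m\geq n$, let $C_m$ be the subcomplex of $\Omega_M^\bullet$ whose $i$-th term is $g^{m-i}\Omega^i_M$. The map $\Omega^\bullet_M\to\Omega^\bullet_M/C_m$ factors through the formal completion of $\Omega_M^\bullet$ along $\partial$. The hypercohomology of this completion is $H^*(\partial,\bC)$, by \cite{H}, Chapter IV, Theorem 1.1. So a class $z$ in the kernel lifts to $\mathbb H^n(M,C_m)$ for every $m$.

For $b>0$, the groups $H^b(M,\Omega^i_M)$ are finitely generated $\cO(S)$-modules which vanish where $g\neq0$. They are therefore all killed by some power $g^s$. Hence the inclusion $C_{m+s}\subset C_m$ induces zero on the groups $H^b(M,C^i_{m+s})$ with $b>0$. It follows that it raises the stupid filtration on $\mathbb H^n$ by one step, until the last step is reached.

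Applying this $n$ times to a lift of $z$ in $\mathbb H^n(M,C_{m+ns})$, we see that $z$ is represented by an element of $g^{m-n}H^0(M,\Omega_M^n)$. The module $H^0(M,\Omega^n_M)$ is finitely generated, and $\eta$ generates it where $g\neq0$. So $g^{m-n}H^0(M,\Omega_M^n)\subset\cO(S)\eta$ for $m$ large. \hfill\qed

\begin{proposition}\label{proplevel}
If $H_j\neq0$, then $H_j$ has level at least $\delta-2c_j$.
\end{proposition}

\noindent{\em Proof :} If $r=2$ and $N$ is odd, then $\delta-2c_j=0$ and there is nothing to prove. Otherwise put $a=e+c_j$, and choose $0\neq\omega\in H^0(P,K_P(a))$ by Lemma \ref{lemcovariant}.

Choose a homogeneous polynomial $g$ of positive degree on $A^*$, not identically zero on $S_j$, such that $\varphi$ is an isomorphism and $\omega$ has no zeros where $g\neq0$. Let $\tP\to P$ be a modification which is an isomorphism where $g\neq0$, such that $\tP$ is smooth and the zero set $\partial$ of $g$ in $\tP$ has simple normal crossings. All the closed strata of $\partial$ are negligible.

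Let $\tY_q$ be the inverse image of $Y_q$. After shrinking $A^\circ$, it is smooth and transverse to these strata. Put $M_q=\tP\setminus\tY_q$. Consider the morphism of local systems
\[
\Pi:H^n(M_q)\xrightarrow{\operatorname{Res}}H^{n-1}(\tY_q)\lra H^{n-1}(Y_q)\xrightarrow{\ {}^t\alpha\ }H^\delta(F_q)\xrightarrow{\ p\ }H_{j,q}.
\]
The last three maps are surjective. The cokernel of the residue embeds in the constant local system $H^{n+1}(\tP)$. Since $H_j$ is irreducible and not constant, $\Pi$ is surjective.

By the Mayer--Vietoris and Gysin sequences, each constituent of $H^n(\partial\cap M_q)$ is constant or is a constituent of $H^*(Z_q)$ for a closed stratum $Z$ of $\partial$. By Lemma \ref{lemnegligible}, none of them is $H_j$. Therefore
\begin{equation}\label{onto}
\Pi\ \text{ maps }\ \ker\bigl(H^n(M_q)\to H^n(\partial\cap M_q)\bigr)\ \text{ onto }H_{j,q}.
\end{equation}

The form $\omega/q^a$ is regular on $M_q$. We claim that $\Pi[\omega/q^a]\neq0$ for some $q\in A^\circ$. Suppose not. A vector $\xi\in A$ is both a constant vector field on $A^\circ$ and a linear form on $A^*$. For $f\in\Sym^bA$, the Gauss--Manin connection satisfies
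\[
\nabla_\xi\Bigl[\frac{f\omega}{q^{a+b}}\Bigr]=-(a+b)\Bigl[\frac{\xi f\omega}{q^{a+b+1}}\Bigr].
\]
As $\Pi$ is flat, induction on $b$ shows that it kills $[f\omega/q^{a+b}]$ for all $b$ and $f$. The functions $f/q^b$ span the coordinate ring of the affine variety $S=\bP(S_j)\setminus\{q=0\}$. Apply Lemma \ref{lemaffine} to $M_q\to S$, with the function $g/q^{\deg g}$ and the form $\eta=\omega/q^a$. It shows that $\Pi$ vanishes on the kernel in (\ref{onto}). This contradicts $H_j\neq0$ and proves the claim.

An $n$-form with a pole of order at most $a$ along the smooth divisor $\tY_q$ has its residue in $F^{n-a}H^{n-1}(\tY_q)$, by \cite{Gri} or \cite{D}, 3.1.11. The map ${}^t\alpha$ lowers the Hodge filtration by $e-1$, and
\[
n-a-(e-1)=\delta-c_j .
\]
So $F^{\delta-c_j}H_{j,q}\neq0$. Since $H_j$ has weight $\delta$ and its Hodge numbers are constant on $A^\circ$, the proposition follows. \hfill\qed

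\section{The main theorems}\label{secmain}

Suppose that $\delta_k\geq0$, since otherwise a general $F_k$ is empty. Then $\delta_j\geq0$ for all $j\leq k$, because $\delta_j/j$ decreases with $j$. Put $\ell_j=\delta_j-2c_j$.

The correspondences in Proposition \ref{propmotive} and Corollary \ref{cordivisible}, and the finitely many identities between them, spread out over a dense open subset of $A$. We include this in the choice of $A^\circ$. For $q\in A^\circ$, each $H^m(F_{k,q})$ is then a direct sum of Hodge substructures, each of which is a Tate twist of some $H_{j,q}$.

\begin{lemma}\label{lemsupport}
In this decomposition of $H^m(F_{k,q})$, each twist of $H_{j,q}$ is supported in codimension $(m-\ell_j)/2$.
\end{lemma}

\noindent{\em Proof :} By Poincar\'e duality, the summand is the homology of some $M_j\otimes\bL^b$, in degree $i=2\delta_k-m=\delta_j+2b$. By Corollary \ref{cordivisible}, it lies in the image of $H_{\ell_j}(T)$ under a correspondence $h(T)\otimes\bL^{c_j+b}\to h(F_{k,q})$, for some smooth projective $T$.

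By the Lefschetz hyperplane theorem we may replace $T$ by linear sections of its components, and suppose that $\dim T\leq\ell_j$. The correspondence then has dimension at most $\ell_j+c_j+b=(i+\ell_j)/2$. The projection of its support to $F_{k,q}$ supports the summand, and has codimension at least $\delta_k-(i+\ell_j)/2=(m-\ell_j)/2$. \hfill\qed

\medskip
\noindent{\em Proof of Theorem \ref{thmlevel} :} Part (1) is Proposition \ref{propmotive}. Part (2) is Lemma \ref{lemsupport} with $k=j$. It implies that $H_j$ has level at most $\ell_j$. If $H_j\neq0$, its level is then exactly $\ell_j$, by Proposition \ref{proplevel}.

By \cite{CDK}, for $q$ very general, every Hodge endomorphism of $H_{j,q}$ remains a Hodge endomorphism under parallel transport along any path in $A^\circ$. A Hodge substructure is the image of a Hodge projector. So its translates under monodromy are again Hodge substructures of $H_{j,q}$, with the same Hodge numbers.

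Hence the sum of all the Hodge substructures of level less than $\ell_j$ is invariant under monodromy. If $H_j\neq0$, this sum is not all of $H_{j,q}$. It is therefore zero, because $H_j$ is irreducible. This proves (3). \hfill\qed

\medskip
\noindent{\em Proof of Theorem \ref{thmGHC} :} Let $H\subset H^m(F_{k,q})$ be a Hodge substructure of level at most $m-2c$. Its projection to each twist of $H_{j,q}$ is a Hodge substructure of level at most $m-2c$. By Theorem \ref{thmlevel}(3), this projection is zero unless $\ell_j\leq m-2c$. So $H$ lies in the sum of the twists with $\ell_j\leq m-2c$. By Lemma \ref{lemsupport}, this sum is supported in codimension $c$. \hfill\qed

\medskip
\noindent{\em Proof of Theorem \ref{thmChow} :} Let $c$ be the smallest integer such that $2c\geq\min\{N-2r-2k+2,\,kw_k\}$. We must prove injectivity for $i<c$, and we may suppose that $c\geq1$.

By Propositions \ref{propmotive} and \ref{propquadric}, each summand $M_j\otimes\bL^b$ of $h(F_{k,K})$ with $j\geq1$ is divisible by a power of $\bL$ with exponent at least
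\[
\frac{jw_j}2-j(k-j)=\frac j2\bigl(N-2k-r-(r-2)j\bigr).
\]
This is a concave function of $j$. Its values at $j=1$ and $j=k$ are $(N-2r-2k+2)/2$ and $kw_k/2$. So all these summands are divisible by $\bL^c$.

A morphism $h(F_{k,K})\to h(T)\otimes\bL^c$ is a cycle of dimension $\delta_k-c$. Hence the projectors onto these summands are supported on $\Sigma\times F_{k,K}$, for a closed subset $\Sigma$ of codimension at least $c$.

The projectors onto the summands with $j=0$ factor through $\cF_0=A$. Since $CH^*(\cF_k)=CH^*(G_k)$, they are exterior products of classes restricted from $G_k$. We obtain
\[
\Delta=\sum_l\sigma_l\times\sigma_l'+\Gamma\qquad\text{on }F_{k,K}\times F_{k,K},
\]
where the $\sigma_l$ and $\sigma'_l$ come from $G_k$, and $\Gamma$ is supported on $\Sigma\times F_{k,K}$.

Spread out this identity and specialize it along a general line through the given point $q\in A$ (\cite{F}, Section 20.3). The family is smooth near $q$, and the dimension of $\Sigma$ does not increase under specialization along a curve. So an identity of the same form holds on $F_{k,q}$.

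Let $z\in CH_i(F_{k,q})$ with $i<c$. Then $z$ can be moved off $\Sigma$, so $\Gamma_*z=0$ and
\[
z=\sum_l\deg(z\cdot\sigma_l)\,\sigma'_l .
\]
If the image of $z$ in $CH_i(G_k)$ is zero, all these degrees vanish, and $z=0$.

Now suppose that $r\geq3$ and $N\geq r(k+2)-2$. Then $w_k\geq1$, and
\[
kw_k-(N-2r-2k+2)=(k-1)\bigl(N-r(k+2)+2\bigr)\geq0 .
\]
So $c=\lceil N/2\rceil-r-k+1=c_1-(k-1)$.

For $0\leq i\leq k$, both factors of $t(k,i)$ are nonnegative and decrease with $i$. So Lemma \ref{lemdec}(2) applies with $j=1$, and $M_1\otimes\bL^{1-k}$ is a summand of $h(F_{k,K})$. The space $H_1$ is the primitive cohomology of $X$. It is nonzero, and its level $\ell_1$ is $r-1$ or $r-2$, which is positive. Hence $h^{c+\ell_1,c}(F_{k,q})\neq0$ for general $q$. By invariance of Hodge numbers, this holds whenever $F_{k,q}$ is smooth of dimension $\delta_k$.

By the generalized Mumford theorem (\cite{V1}, Theorem 10.31), the cycle class map is not injective on $CH_i(F_{k,q})$ for some $i\leq c$. A homologically trivial cycle has zero image in $CH_i(G_k)$. By the first part of the theorem we must have $i=c$, and push-forward is not injective on $CH_c(F_{k,q})$. \hfill\qed

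\end{document}
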